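\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{corollarystar}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionstar}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\OutIsom}{\operatorname{OutIsom}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Galois groups and isomorphisms of infinite number fields]{Absolute Galois groups and isomorphisms of infinite number fields}
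\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R32, 11R34, 11R37}
\keywords{Neukirch--Uchida theorem, infinite algebraic extensions, reciprocity law, Sylow subgroups}

\begin{abstract}
A number field is determined by its absolute Galois group, but an arbitrary algebraic extension of $\Q$ is not. Minamide, Sawada and Tsujimura extended the Neukirch--Uchida theorem to infinite extensions under a condition on their Galois closures. We prove it under a condition on the degree alone. If the primes that divide $[M:\Q]$ only finitely often have positive upper density, for instance if the degree is squarefree, then every isomorphism from $G_M$ onto a closed subgroup of $G_\Q$ comes from a unique automorphism of $\Qbar$. For homomorphisms that respect the cyclotomic character, one such prime is enough.
\end{abstract}

\maketitle

\section*{Introduction}
An algebraic extension of $\Q$ is in general not determined by its absolute Galois group: there are, for instance, nonisomorphic subfields of $\Qbar$ with absolute Galois group $\Z_3$. For extensions of finite degree this cannot happen. By the Neukirch--Uchida theorem \cite{neukirch,uchida}, every isomorphism between open subgroups of $G_\Q$ is conjugation by a unique element of $G_\Q$. One would like to know for which closed subgroups of infinite index this remains true.

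Most generalisations of the theorem keep the degree finite. The absolute Galois group can be replaced by a much smaller quotient \cite{ST,KS}. Isomorphisms can be replaced by open homomorphisms: Hoshi \cite{hoshi} treated those that respect the cyclotomic character, and this hypothesis has since been removed \cite{OAI} (see also \cite{mao}). In all of these works the base fields are number fields, so that their completions are local fields.

Fields of infinite degree were considered by Ozaki \cite{ozaki}, and recently by Minamide, Sawada and Tsujimura \cite{MST}. The latter ask whether anabelian statements hold for the infinite extensions that still have a good class field theory. They recall that such a theory, which goes back to Herbrand, Krull, Moriya and Kawada, exists under finiteness conditions on the supernatural degree. They then prove the Neukirch--Uchida theorem for two fields provided that some prime divides the degrees of both \emph{Galois closures} only finitely often \cite[Thm.\ D]{MST}. Passing to the Galois closure can, however, destroy all finiteness. The field
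\[
\Q(\sqrt{2},\sqrt[3]{2},\sqrt[5]{2},\sqrt[7]{2},\dots)
\]
has squarefree degree, while every prime divides the degree of its Galois closure infinitely often. In this article we prove the theorem under a condition on the degree of the field itself, with no assumption on its Galois closure or its completions. The condition concerns the following set.

\begin{definitionstar}
For a subfield $M$ of $\Qbar$, let $\Sigma(M)$ be the set of prime numbers $l$ such that $l^\infty$ does not divide the supernatural number $[M:\Q]$.
\end{definitionstar}

These are the primes for which the reciprocity law for the Brauer group survives over $M$, see Lemma~\ref{lem:C}. Write $\Isom(M,M')$ for the set of field isomorphisms $M\to M'$, and $\OutIsom(G_M,G_{M'})$ for the set of isomorphisms of profinite groups up to inner automorphisms of $G_{M'}$. We prove:

\begin{theoremA}\label{thm:A}
Let $M$ be a subfield of $\Qbar$ such that $\Sigma(M)$ has positive upper Dirichlet density, and let $M'$ be any subfield of $\Qbar$. Then every isomorphism $G_M\to G_{M'}$ is conjugation by a unique element of $G_\Q$. In particular, the natural map
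\[
\Isom(M,M')\longrightarrow\OutIsom(G_M,G_{M'})
\]
is a bijection.
\end{theoremA}

(Theorem~\ref{thm:main} has a weaker hypothesis, which allows $\Sigma(M)$ to be arbitrarily sparse.)

The classical proof recovers the decomposition groups and reads off the residue characteristic of each from its structure. That step is not available here. In Section~\ref{sec:counter} we construct a field of squarefree degree for which every decomposition group is a pro-$r$ group for some prime $r$. The only Frobenius elements that we can rely on lie in groups of the form $\Z_p\rtimes\Z_p$, and such a group occurs in infinitely many residue characteristics.

Our proof therefore goes from global to local. For $l\in\Sigma(M)$, we reconstruct from the group $G_M$ the cokernel of the map from global to local cohomology in degree two, with coefficients in $\F_l$. This cokernel is a line, on which $G_M$ acts by the inverse of the cyclotomic character modulo $l$ (Theorem~\ref{thm:cyclotomic}). Evaluating these characters on a Frobenius element gives the $p$-th power residue symbols of its residue characteristic $q$ modulo all $l\in\Sigma(M)$, and by Kummer theory these determine $q$, with finitely many exceptions. It follows that an isomorphism maps every element of a large pro-$p$ subgroup to a conjugate. An argument with characters of order $p$ then produces one conjugating element for the whole group.

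Theorem~\ref{thm:A} applies in particular to every field over which the reciprocity law survives at all primes:

\begin{corollarystar}
Suppose that every prime divides $[M:\Q]$ only finitely often. Then an algebraic extension $M'$ of $\Q$ is isomorphic to $M$ if and only if $G_{M'}\simeq G_M$. Moreover $\operatorname{Out}(G_M)\simeq\operatorname{Aut}(M)$.
\end{corollarystar}

We also extend the theorem of Hoshi, for absolute Galois groups, to infinite degree. Here a single prime in $\Sigma(M)$ suffices, so that $G_M$ may be as small as a Sylow subgroup of $G_\Q$. Let $\omega_l\colon G_\Q\to\F_l^\times$ be the cyclotomic character modulo $l$.

\begin{theoremA}\label{thm:B}
Let $M$ be a subfield of $\Qbar$ with $\Sigma(M)\neq\emptyset$. Let $\alpha\colon G_M\to G_\Q$ be a continuous homomorphism such that $\omega_l\circ\alpha=\omega_l$ on $G_M$ for all primes $l$ outside a set of density zero. Then $\alpha$ is conjugation by a unique element of $G_\Q$.
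\end{theoremA}

The map $\alpha$ is not assumed to be injective or open.

We do not know whether Theorem~\ref{thm:A} holds as soon as $\Sigma(M)$ is nonempty. For a Sylow subgroup of $G_\Q$, Theorem~\ref{thm:B} reduces this to the question whether its embeddings into $G_\Q$ respect the characters $\omega_l$.

\section{Preliminaries}\label{sec:prelim}
We write $G=G_\Q=\Gal(\Qbar/\Q)$. The letters $M$, $M'$, $L$ and $E$ stand for arbitrary subfields of $\Qbar$, and $K$ and $N$ for number fields, with $N$ always Galois over $\Q$. The letters $l$, $p$, $q$ and $r$ stand for prime numbers. Subgroups of profinite groups are closed, homomorphisms are continuous, places are nonarchimedean, and densities are Dirichlet densities. We write $\langle g\rangle$ for the closed subgroup generated by $g$.

\subsection*{Degrees and Sylow subgroups}
The degree $[M:\Q]$ is the least common multiple of the degrees of the number fields in $M$. It equals the index $[G:G_M]$. The set $\Sigma(M)$ does not change when $M$ is replaced by a finite extension.

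\begin{definition}
A subgroup $P$ of $G$ is \emph{$p$-large} if it is open in a Sylow $p$-subgroup of $G$. A Galois number field $N$ is \emph{adapted} to $P$ if $P\cap G_N$ is a Sylow $p$-subgroup of $G_N$.
\end{definition}

By multiplicativity of indices, $p\in\Sigma(M)$ if and only if the Sylow $p$-subgroups of $G_M$ are $p$-large. If $P$ is open in the Sylow subgroup $S$ of $G$, then $P\cap G_N=S\cap G_N$ for all sufficiently large $N$. Hence every sufficiently large $N$ is adapted to $P$. For adapted $N$ the index $[G_NP:P]=[G_N:P\cap G_N]$ is prime to $p$, so $P$ is a Sylow subgroup of the open subgroup $G_NP$.

\subsection*{Decomposition groups}
Let $v$ be a place of $\Qbar$ over $q$, with decomposition group $D_v\subseteq G$ and inertia group $I_v$. Let $\deg_v\colon D_v\to\widehat{\Z}$ be the surjection with kernel $I_v$ that sends the Frobenius to $1$. We have $\omega_q(I_v)=\F_q^\times$, and
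\begin{equation}\label{eq:omega}
\omega_l(d)=q^{\deg_v(d)}\qquad(d\in D_v,\ l\neq q).
\end{equation}
For $p\neq q$ there is a surjection $t_v\colon I_v\to\Z_p$, whose kernel has order prime to $p$, such that
\begin{equation}\label{eq:tame}
t_v(dxd^{-1})=q^{\deg_v(d)}\,t_v(x)\qquad(d\in D_v,\ x\in I_v),
\end{equation}
see \cite[Ch.\ VII, \S5]{NSW}. We view $\Z_p$ as a direct factor of $\widehat{\Z}$, and write $e_p\in\widehat{\Z}$ for its unit element.

\begin{definition}
Let $q\equiv1\bmod 2p$. A \emph{tame $p$-group at $q$} is a Sylow $p$-subgroup $T$ of $D_v$ for a place $v$ over $q$. \emph{Standard generators} of $T$ are a generator $\tau$ of $T\cap I_v\simeq\Z_p$ and an element $\phi\in T$ with $\deg_v(\phi)=e_p$.
\end{definition}

By \eqref{eq:tame} we have
\[
T=\langle\tau\rangle\rtimes\langle\phi\rangle\simeq\Z_p\rtimes\Z_p,\qquad\phi\tau\phi^{-1}=\tau^q.
\]
As $q$ is a nontrivial element of the torsion-free group $1+2p\Z_p$, the map $a\mapsto q^a$ from $\Z_p$ to $\Z_p^\times$ is injective.

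\begin{lemma}\label{lem:T}
Let $T$ be a tame $p$-group with standard generators $\tau,\phi$.
\begin{enumerate}
\item For every open subgroup $T_1$ of $T$, the space $H^2(T_1,\F_p)$ has dimension one.
\item A homomorphism on $T$ that is injective on $\langle\tau\rangle$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T_1$ is an extension of $\Z_p$ by $\Z_p$, so the Hochschild--Serre spectral sequence gives $H^2(T_1,\F_p)\simeq H^1(\Z_p,H^1(\Z_p,\F_p))\simeq\F_p$. In (2), the kernel and $\langle\tau\rangle$ are normal subgroups with trivial intersection, hence they commute. But $\langle\tau\rangle$ is its own centraliser in $T$, because $a\mapsto q^a$ is injective.
\end{proof}

\section{Main theorem}\label{sec:main}
The property of $\Sigma(M)$ that we use is the following.

\begin{definition}
For a set of primes $\Lambda$, let $W_p(\Lambda)\subseteq\Q^\times/\Q^{\times p}$ be the group of classes of rational numbers that are $p$-th powers modulo all but finitely many $l\in\Lambda$. We call $\Lambda$ \emph{$p$-separating} if $W_p(\Lambda)$ is finite.
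\end{definition}

We compare the group $G$ with two sets of homomorphisms.

\begin{definition}\label{def:sets}
Let $p\in\Sigma(M)$.
\begin{itemize}
\item $\Inj(G_M,G)$ is the set of injective homomorphisms $G_M\to G$.
\item $\Hom_p(G_M,G)$ is the set of homomorphisms $\alpha\colon G_M\to G$ for which there is a $p$-large subgroup $P\subseteq G_M$ such that, for every $g\in P$, the elements $g$ and $\alpha(g)$ are conjugate in $G$.
\end{itemize}
For $\sigma\in G$ we write $c_\sigma\colon G_M\to G$ for the map $h\mapsto\sigma h\sigma^{-1}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p\in\Sigma(M)$ and suppose that $\Sigma(M)$ is $p$-separating. There are injective maps
\[
\begin{tikzcd}
\Inj(G_M,G)\arrow[rr,"\Phi_2"] & & \Hom_p(G_M,G)\arrow[dl,"\Phi_3"]\\
 & G\arrow[ul,"\Phi_1"] &
\end{tikzcd}
\]
with $\Phi_1(\sigma)=c_\sigma$ and $\Phi_3\circ\Phi_2\circ\Phi_1=\mathrm{id}_G$. Consequently all three maps are bijective.
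\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:density} below, Theorem~\ref{thm:main} applies to $M$. So an isomorphism $G_M\to G_{M'}$ equals $c_\sigma$ for a unique $\sigma\in G$. Then $G_{M'}=G_{\sigma(M)}$, that is, $\sigma(M)=M'$. Two automorphisms $\sigma_1,\sigma_2$ carrying $M$ onto $M'$ agree on $M$ precisely when $\sigma_2\sigma_1^{-1}\in G_{M'}$. By uniqueness, this holds precisely when $c_{\sigma_1}$ and $c_{\sigma_2}$ differ by an inner automorphism of $G_{M'}$.
\end{proof}

The rest of the article is arranged as follows. Section~\ref{sec:comparison} relates the conditions on $\Sigma(M)$ to each other and to the condition of \cite{MST}. In Section~\ref{sec:loc} we study the localisation map on cohomology and recover the characters $\omega_l$. Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:counter} shows that some hypothesis on the degree is needed, and that decomposition groups need not reveal residue characteristics. Theorem~\ref{thm:B} is proved in Section~\ref{sec:single}.

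\section{Comparison of the degree conditions}\label{sec:comparison}
Let $\widetilde M$ be the Galois closure of $M$ over $\Q$, and consider the following properties:
\begin{enumerate}
\item $\Sigma(M)$ contains all primes;
\item $\Sigma(M)$ has positive upper density;
\item $\Sigma(M)$ is $p$-separating for some $p\in\Sigma(M)$;
\item $\Sigma(\widetilde M)$ is nonempty.
\end{enumerate}
Property (4) says that $M$ is an $l$-quasi-number field for some $l$, in the sense of \cite{MST}. Each of the four properties implies that $\Sigma(M)$ is nonempty. Clearly (1) implies (2), and (2) implies (3) by the next lemma.

\begin{lemma}\label{lem:density}
A set of primes $\Lambda$ of positive upper density is $p$-separating for some $p\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the upper density. The sum of $1/p$ over $p\in\Lambda$ diverges, so there is a finite set $F\subseteq\Lambda$ of odd primes with
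\[
\prod_{p\in F}\Big(1-\frac1{p-1}\Big)<\delta.
\]
By Dirichlet's theorem, the left-hand side is the density of the primes that are not congruent to $1$ modulo any $p\in F$. Upper density is subadditive. Hence for some $p\in F$ the set $\Lambda_1=\{l\in\Lambda: l\equiv1\bmod p\}$ has upper density $\delta_1>0$.

Let $a_1,\dots,a_n\in\Q^\times$ represent linearly independent classes in $W_p(\Lambda)$. They remain independent modulo $p$-th powers in $\Q(\mu_p)$, whose degree is prime to $p$. So $\Q(\mu_p,\sqrt[p]{a_1},\dots,\sqrt[p]{a_n})$ has degree $(p-1)p^n$. All but finitely many $l\in\Lambda_1$ split completely in this field, and therefore $\delta_1\leq p^{-n}$. This bounds $n$.
\end{proof}

On the other hand, we have the following examples.
\begin{itemize}
\item (3) $\not\Rightarrow$ (2). Fix $p$ and list the nontrivial classes of $\Q^\times/\Q^{\times p}$ as $a_1,a_2,\dots$, each one infinitely often. By the Chebotarev density theorem there are primes $l_1<l_2<\cdots$, growing as fast as we please, such that $a_n$ is not a $p$-th power modulo $l_n$. The set $\Lambda=\{p,l_1,l_2,\dots\}$ has trivial $W_p(\Lambda)$. It equals $\Sigma(M)$ for the field $M$ generated by the positive real numbers $\sqrt[m]{2}$, where $m$ has no prime factor in $\Lambda$.
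\item (1) $\not\Rightarrow$ (4). The field generated by the positive real numbers $\sqrt[r]{2}$, for all primes $r$, has degree $\prod_r r$. Its Galois closure contains every $\mu_r$. The degree of the closure is thus divisible by every $r-1$, and hence by every positive integer.
\item (4) $\not\Rightarrow$ (3). The composite $M$ of the $\Z_l$-extensions of $\Q$ for all $l\neq p$ is Galois and has $\Sigma(M)=\{p\}$. A finite set is never $p$-separating. This field is covered by \cite[Thm.\ D]{MST} and by Theorem~\ref{thm:B}, but not by Theorem~\ref{thm:main}.
\end{itemize}

\section{Properties of the localisation map}\label{sec:loc}
Fix a prime $l$. For a profinite group $U$ we put $B(U)=H^2(U,\F_l)$, with trivial action on the coefficients, and for a field $F$ we put $B(F)=B(G_F)$. If $F$ has characteristic zero and contains $\mu_l$, Kummer theory gives a canonical isomorphism $B(F)\simeq\Hom(\mu_l,\Br(F))$.

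Let $K$ be a number field containing $\mu_{2l}$; it is totally imaginary. We use two facts from class field theory \cite[7.1.4 and 8.1.17]{NSW}. First, for a place $u$ of $K$ the space $B(K_u)$ has dimension one. Restriction to a finite extension of $K_u$ is zero if $l$ divides the degree, and bijective otherwise. Second, with $A(K)=\bigoplus_uB(K_u)$, the sum of the local invariants gives an exact sequence
\begin{equation}\label{eq:ABHN}
0\longrightarrow B(K)\longrightarrow A(K)\longrightarrow\Hom(\mu_l,\Q/\Z)\longrightarrow0.
\end{equation}
It is compatible with isomorphisms of fields. Restriction to a finite extension $K_1$ induces multiplication by $[K_1:K]$ on the last term.

Now let $L$ be any subfield of $\Qbar$ containing $\mu_{2l}$. The direct limit of \eqref{eq:ABHN} over the number fields $K$ with $\mu_{2l}\subseteq K\subseteq L$ is an exact sequence
\[
0\longrightarrow B(L)\longrightarrow A(L)\longrightarrow C(L)\longrightarrow0,
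\]
which defines $A(L)$ and $C(L)$.

\begin{lemma}\label{lem:C}
If $l\notin\Sigma(L)$, then $C(L)=0$. If $l\in\Sigma(L)$, then $C(L)$ has dimension one; if moreover $L$ is a finite Galois extension of $M$, then $G_M$ acts on $C(L)$ through $\omega_l^{-1}$.
\end{lemma}

\begin{proof}
If $l\notin\Sigma(L)$, every $K$ has an extension in $L$ of degree divisible by $l$, so the limit vanishes. Otherwise $[L:K]$ is prime to $l$ for large $K$, and the map from the last term of \eqref{eq:ABHN} to $C(L)$ is an isomorphism. As $\Gal(L/M)$ is finite, we may take $K$ stable under it. The isomorphism is then $G_M$-equivariant.
\end{proof}

Our aim is to describe $C(L)$ in terms of the group $G_L$ only. For a place $w$ of $L$, put $B_w=\varinjlim_KB(K_w)$, where $K_w$ is the completion of $K$ at the place below $w$. If $v$ is a place of $\Qbar$ over $w$, then $B_w=B(D_v\cap G_L)$. The dimension of $B_w$ is at most one. It equals one precisely when $l^\infty$ does not divide the local degree of $w$ over $\Q$, and in that case we call $w$ \emph{visible}. We write $a_w$ for the image in $B_w$ of an element $a\in A(L)$.

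\begin{lemma}\label{lem:loc}
The following hold:
\begin{enumerate}
\item The localisation map $A(L)\to\prod_wB_w$ is injective.
\item For every finite set $F$ of places of $L$, the map $B(L)\to\prod_{w\in F}B_w$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in A(K)$ have nonzero image in $A(L)$. For $K\subseteq K_1\subseteq L$, the places of $K_1$ at which the image of $a$ is nonzero form a finite nonempty set. These sets form an inverse system, and a point of its limit is a place $w$ of $L$ with $a_w\neq0$. This proves (1).

For (2), take $K$ so large that the places in $F$ have distinct restrictions to $K$ and the given local classes are defined over $K$. By \eqref{eq:ABHN} we can prescribe these finitely many components of an element of $B(K)$, correcting the sum of the invariants at one further place.
\end{proof}

From now on we regard $B(L)\subseteq A(L)$ as subspaces of $\prod_wB_w$.

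\begin{definition}
For $b,c\in B(L)$, the \emph{truncation} $b|c\in\prod_wB_w$ is given by
\[
(b|c)_w=\begin{cases}b_w&\text{if }c_w\neq0,\\0&\text{if }c_w=0.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:span}
The space $A(L)$ is the span of the truncations $b|c$ with $b,c\in B(L)$.
\end{lemma}

\begin{proof}
Let $b,c\in B(K)$. Define $a\in A(K)$ by $a_u=b_u$ if $c_u\neq0$, and $a_u=0$ otherwise. We claim that the image of $a$ in $A(L)$ is the truncation of the images of $b$ and $c$. Let $w$ be a place of $L$ over $u$. The map $B(K_u)\to B_w$ is either zero or injective. In the first case $a_w$ and $(b|c)_w$ both vanish. In the second case $c_w=0$ if and only if $c_u=0$, so again $a_w=(b|c)_w$. This proves the claim, and shows that all truncations lie in $A(L)$.

Conversely, $A(L)$ is spanned by the images of elements $a\in A(K)$ supported at a single place $u$. Choose two further distinct places $u_1,u_2$ of $K$. By \eqref{eq:ABHN} there is a $b\in B(K)$ supported in $\{u,u_1\}$ with $b_u=a_u$, and a $c\in B(K)$ with support exactly $\{u,u_2\}$. By the claim, the image of $a$ is $b|c$.
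\end{proof}

The next lemma is Neukirch's argument \cite{neukirch} for recognising decomposition groups, see also \cite[Ch.\ XII, \S1]{NSW}.

\begin{lemma}\label{lem:neukirch}
Let $E$ be a subfield of $\Qbar$ containing $\mu_{2l}$, and suppose that $B(E)$ has dimension one.
\begin{enumerate}
\item The field $E$ has exactly one visible place $w$, and $B(E)\to B_w$ is an isomorphism.
\item If $B(E_1)$ has dimension one for every finite extension $E_1/E$, then $G_E\subseteq D_v$ for a place $v$ of $\Qbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is at least one visible place by Lemma~\ref{lem:loc}(1). By Lemma~\ref{lem:loc}(2) there is at most one, and $B(E)\to B_w$ is surjective. This gives (1). In (2), every place of $E_1$ over $w$ is visible, so by (1) there is only one. Thus $w$ has a unique extension $v$ to $\Qbar$, and $G_E$ fixes $v$.
\end{proof}

For a profinite group $U$, let $X(U)$ be the set of hyperplanes of $B(U)$ that are the kernel of the restriction $B(U)\to B(S)$ for some subgroup $S\subseteq U$ with $\dim B(S)=1$.

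\begin{lemma}\label{lem:X}
The map $w\mapsto x_w=\ker(B(L)\to B_w)$ is a bijection from the set of visible places of $L$ to $X(G_L)$, and $B(L)/x_w\simeq B_w$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:loc}(2), applied to one place, shows that $B(L)/x_w\simeq B_w$. So $x_w\in X(G_L)$, with $S=D_v\cap G_L$. Applied to two places, it shows that $w\mapsto x_w$ is injective.

Let $x\in X(G_L)$ be defined by the subgroup $S=G_E$. Let $w_1$ be the visible place of $E$, and let $w$ be its restriction to $L$. By Lemma~\ref{lem:neukirch}(1), $x$ is the kernel of the nonzero map $B(L)\to B_{w_1}$. This map factors through $B_w$, which has dimension at most one. Hence $w$ is visible and $x=x_w$.
\end{proof}

We can now prove the main result of this section. It holds for arbitrary subfields of $\Qbar$.

\begin{theorem}\label{thm:cyclotomic}
Let $\alpha\colon G_M\to G_{M'}$ be an isomorphism. Then $\Sigma(M)=\Sigma(M')$, and $\omega_l\circ\alpha=\omega_l$ on $G_M$ for every $l\in\Sigma(M)$.
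\end{theorem}

\begin{proof}
Fix a prime $l$. For a profinite group $U$ consider the natural map
\[
B(U)\longrightarrow\prod_{x\in X(U)}B(U)/x.
\]
For $b,c\in B(U)$, let $b|c$ be the element of the product whose component at $x$ is the class of $b$ if $c\notin x$, and zero otherwise. The span of these elements contains the image of $B(U)$, since $b|b$ is the image of $b$. Let $\mathcal C(U)$ be the quotient of the span by this image. The construction is functorial for isomorphisms of profinite groups.

If $L$ contains $\mu_{2l}$, Lemmas~\ref{lem:span} and~\ref{lem:X} identify $\mathcal C(G_L)$ with $C(L)$. An element $h\in G$ with $h(L)=L$ acts on $\mathcal C(G_L)$ through conjugation on $G_L$, and on $C(L)$ as a field automorphism. These actions agree. Indeed, they agree on $B(L)$, and in both cases the action on $\prod_wB_w$ is the one induced by the surjections $B(L)\to B_w$.

Let $U$ be the open normal subgroup of those $h\in G_M$ for which both $h$ and $\alpha(h)$ act trivially on $\mu_{2l}$. Write $U=G_L$ and $\alpha(U)=G_{L'}$. Then $L/M$ and $L'/M'$ are finite Galois extensions containing $\mu_{2l}$. By functoriality, $\alpha$ induces an isomorphism $C(L)\to C(L')$ that carries the action of $h\in G_M$ to the action of $\alpha(h)$. Both assertions now follow from Lemma~\ref{lem:C}.
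\end{proof}

\begin{remark}
For number fields, the cyclotomic character can be recovered from the decomposition groups, compare \cite[Thm.\ 1.26]{ST}. In our setting the decomposition groups of all visible places may be pro-$l$ groups (Lemma~\ref{lem:example}), and $\omega_l$ is then trivial on each of them.
\end{remark}

\section{Proofs}\label{sec:proofs}
Throughout this section $p$ is a prime in $\Sigma(M)$. The assumption that $\Sigma(M)$ is $p$-separating is only needed for $\Phi_2$.

\subsection{The map $\Phi_1$}
Let $V_N$ be the largest abelian quotient of $G_N$ of exponent $p$, written additively. It is the compact dual of the group of characters $G_N\to\F_p$, and $\Gal(N/\Q)$ acts on it by conjugation. We write $[g]$ for the image in $V_N$ of $g\in G_N$. Every Sylow $p$-subgroup of $G_N$ maps onto $V_N$.

\begin{lemma}\label{lem:faithful}
If $\gamma\in\Gal(N/\Q)$ acts trivially on an open subgroup of $V_N$, then $\gamma=1$.
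\end{lemma}

\begin{proof}
The assumption implies that $(\gamma-1)V_N$ is finite. Suppose that $\gamma\neq1$. Choose places $u_1,\dots,u_n$ of $N$ over distinct primes that split completely in $N$, and let $x_i\in V_N$ be the image of a Frobenius element at $u_i$. The $2n$ places $u_i,\gamma u_i$ are distinct. By the Grunwald--Wang theorem \cite[Ch.\ X, Thm.\ 5]{AT}, a character $G_N\to\F_p$ can be prescribed arbitrarily on finitely many decomposition groups at distinct places. So there are characters $\chi_1,\dots,\chi_n$, unramified at these $2n$ places, such that $\chi_i(x_j)=0$ for all $j$, while $\chi_i(\gamma x_j)$ is $1$ for $j=i$ and $0$ otherwise. Thus the elements $(\gamma-1)x_j$ are linearly independent. As $n$ is arbitrary, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:Phi1}
The map $\Phi_1\colon G\to\Inj(G_M,G)$ given by $\sigma\mapsto c_\sigma$ is injective.
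\end{lemma}

\begin{proof}
We must show that an element $\sigma$ that centralises $G_M$ is trivial. Let $P$ be a Sylow $p$-subgroup of $G_M$, and let $N$ be adapted to $P$. As $P\cap G_N$ maps onto $V_N$, the element $\sigma$ acts trivially on $V_N$. By Lemma~\ref{lem:faithful} it is the identity on $N$. This holds for all sufficiently large $N$.
\end{proof}

\subsection{The map $\Phi_2$}
The second map is an inclusion:

\begin{theorem}\label{thm:Phi2}
Suppose that $\Sigma(M)$ is $p$-separating. Then every $\alpha\in\Inj(G_M,G)$ lies in $\Hom_p(G_M,G)$.
\end{theorem}

\begin{corollary}
Under this assumption, $\Phi_2(\alpha)=\alpha$ defines an injective map $\Inj(G_M,G)\to\Hom_p(G_M,G)$. \qed
\end{corollary}

The proof takes three lemmas, two of which will be used again in Section~\ref{sec:single}. In these lemmas, $P$ is a $p$-large subgroup of $G$ and $\alpha\colon P\to G$ is a homomorphism, not necessarily injective, such that
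\begin{equation}\label{eq:roots}
P\text{ and }\alpha(P)\text{ act trivially on }\mu_{2p}.
\end{equation}

\begin{lemma}\label{lem:image}
Let $T\subseteq P$ be a tame $p$-group at $q$ with standard generators $\tau,\phi$, and suppose that $\alpha$ is injective on $T$. Then $\alpha(T)\subseteq D_{v'}$ for some place $v'$ of $\Qbar$. For any such place:
\begin{enumerate}
\item $\alpha(\tau)\in I_{v'}$;
\item if $v'$ lies over $q$ and $N$ is unramified at $q$, then $\phi$ and $\alpha(\phi)$ have conjugate images in $\Gal(N/\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The place exists by Lemma~\ref{lem:T}(1) and Lemma~\ref{lem:neukirch}(2), applied with $l=p$ to the fixed field of $\alpha(T)$. The element $\tau^{q-1}$ is a commutator in $T$, and $\widehat\Z$ is abelian and torsion-free. Hence $\deg_{v'}(\alpha(\tau))=0$, which is (1).

Suppose that $v'$ lies over $q$. Put $a=\deg_{v'}(\alpha(\phi))$; it lies in $\Z_p$ because $T$ is a pro-$p$ group. As $\alpha(\tau)$ generates a nontrivial pro-$p$ subgroup of $I_{v'}$, we have $t_{v'}(\alpha(\tau))\neq0$. The relation $\phi\tau\phi^{-1}=\tau^q$ and \eqref{eq:tame} give $q^a=q$ in $\Z_p^\times$, so $a=e_p$. The images of $\phi$ and $\alpha(\phi)$ in $\Gal(N/\Q)$ are therefore the $e_p$-th powers of two Frobenius elements at $q$. These are conjugate.
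\end{proof}

We say that $\alpha$ \emph{respects} a prime $q\equiv1\bmod2p$ if it maps every tame $p$-group $T\subseteq P$ at $q$ injectively into the decomposition group of a place over $q$.

\begin{lemma}\label{lem:residue}
Let $\Lambda$ be a $p$-separating set of primes. Suppose that $\alpha$ is injective and that $\omega_l\circ\alpha=\omega_l$ on $P$ for all $l\in\Lambda$. Then $\alpha$ respects all but finitely many primes $q\equiv1\bmod2p$.
\end{lemma}

\begin{proof}
As $W_p(\Lambda)$ is finite, for all but finitely many $q$ every class in $W_p(\Lambda)$ has $q$-adic valuation divisible by $p$. Let $T\subseteq P$ be a tame $p$-group at such a prime $q$, with standard generators $\tau,\phi$. By Lemma~\ref{lem:image} we have $\alpha(T)\subseteq D_{v'}$ for a place $v'$, say over $q'$. Let $a=\deg_{v'}(\alpha(\phi))\in\Z_p$, and choose an integer $m$ congruent to $a$ modulo $p$. For $l\in\Lambda$ different from $q$ and $q'$, formula \eqref{eq:omega} gives
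\[
q^{e_p}=\omega_l(\phi)=\omega_l(\alpha(\phi))=(q')^a\quad\text{in }\F_l^\times.
\]
On $\F_l^\times/\F_l^{\times p}$ the exponents $e_p$ and $a$ act as $1$ and $m$. Thus $q/(q')^m$ is a $p$-th power modulo all these $l$, and its class lies in $W_p(\Lambda)$. If $q'\neq q$, its $q$-adic valuation is $1$, contrary to the choice of $q$. Hence $q'=q$.
\end{proof}

\begin{lemma}\label{lem:chebotarev}
Suppose that $\alpha$ respects all primes $q\equiv1\bmod2p$ outside a set of density zero. Then $g$ and $\alpha(g)$ are conjugate in $G$ for every $g\in P$.
\end{lemma}

\begin{proof}
By compactness it suffices to show, for every $N$, that their images in $\Gal(N/\Q)$ are conjugate. Choose a Galois number field $N_1\supseteq N(\mu_{2p})$ that is adapted to $P$ and so large that $\alpha(P\cap G_{N_1})\subseteq G_N$. By the Chebotarev density theorem there is a prime $q$, unramified in $N_1$ and outside the exceptional set, and a place $v$ of $\Qbar$ over $q$ whose Frobenius element in $\Gal(N_1/\Q)$ is $g|_{N_1}$. By \eqref{eq:roots} we have $q\equiv1\bmod2p$.

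The group $D_v$ is contained in $G_{N_1}P$, of which $P$ is a Sylow subgroup. So a Sylow $p$-subgroup of $D_v$ lies in $nPn^{-1}$ for some $n\in G_{N_1}$. Replacing $v$ by $n^{-1}v$, which does not change its restriction to $N_1$, we may assume that $P$ contains a Sylow $p$-subgroup $T$ of $D_v$. Let $\tau,\phi$ be standard generators of $T$. The order of $g|_{N_1}$ is a power of $p$, so
\[
\phi|_{N_1}=(g|_{N_1})^{e_p}=g|_{N_1}.
\]
Thus $g^{-1}\phi\in P\cap G_{N_1}$, and it follows that $\alpha(g)|_N=\alpha(\phi)|_N$. By Lemma~\ref{lem:image}(2) this element is conjugate to $\phi|_N=g|_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi2}]
The image of $\alpha$ is closed, so $\alpha$ is an isomorphism onto $G_{M'}$ for some field $M'$. By Theorem~\ref{thm:cyclotomic} we have $\omega_l\circ\alpha=\omega_l$ for all $l\in\Sigma(M)$. Let $P$ be an open subgroup of a Sylow $p$-subgroup of $G_M$, small enough to satisfy \eqref{eq:roots}. It is $p$-large. Now apply Lemma~\ref{lem:residue} with $\Lambda=\Sigma(M)$, followed by Lemma~\ref{lem:chebotarev}.
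\end{proof}

\subsection{The map $\Phi_3$}
It remains to find one conjugating element that works for all of $G_M$.

\begin{theorem}\label{thm:Phi3}
Let $p\in\Sigma(M)$ and $\alpha\in\Hom_p(G_M,G)$. Then $\alpha=c_\sigma$ for some $\sigma\in G$.
\end{theorem}

By Lemma~\ref{lem:Phi1} the element $\sigma$ is unique. This gives the last map, and completes the proof of Theorem~\ref{thm:main}:

\begin{corollary}
The map $\Phi_3\colon\Hom_p(G_M,G)\to G$ given by $c_\sigma\mapsto\sigma$ is well-defined and injective. In the situation of Theorem~\ref{thm:main}, $\Phi_3\circ\Phi_2\circ\Phi_1$ is the identity. \qed
\end{corollary}

\begin{remark}
Results of this type were proved by Jarden and Ritter \cite{JR} for automorphisms, and in \cite[Thm.\ B]{MST} for isomorphisms between subgroups that contain a nontrivial normal subgroup of $G$. We do not assume that $G_M$ contains one. The use of an auxiliary $\F_p[\Gal(N/\Q)]$-module goes back to Uchida \cite{uchida}. Smit \cite[\S\S4--5]{smit} obtains homomorphisms of number fields by separating split primes with characters of prime order and applying the pigeonhole principle to the Galois group. We use these two devices in Lemmas~\ref{lem:faithful} and~\ref{lem:finite}.
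\end{remark}

We first prove the theorem modulo $G_N$. Let $P$ be a $p$-large subgroup as in Definition~\ref{def:sets}.

\begin{lemma}\label{lem:finite}
Let $N$ be adapted to $P$. There is a $\gamma\in\Gal(N/\Q)$ such that $\alpha(h)|_N=\gamma\,h|_N\,\gamma^{-1}$ for all $h\in G_M$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gal(N/\Q)$, $V=V_N$ and $Q=P\cap G_N$. Since $\alpha$ maps the elements of $Q$ to conjugates and $G_N$ is normal in $G$, we have $\alpha(Q)\subseteq G_N$. Let
\[
U=\{u\in G_M\cap G_N:\alpha(u)\in G_N\}.
\]
This is a normal subgroup of $G_M$ with $Q\subseteq U\subseteq G_N$, so $Q$ is a Sylow $p$-subgroup of $U$. Let $R$ be the image of the homomorphism
\[
U\longrightarrow V\times V,\qquad u\longmapsto([u],[\alpha(u)]).
\]
As $R$ is a pro-$p$ group, it is also the image of $Q$. Hence for every $(x,y)\in R$ we have $y\in\Gamma x$. In particular $x=0$ implies $y=0$. The first projection $R\to V$ is also surjective, so $R$ is the graph of a continuous endomorphism $f$ of $V$. Conjugating $u$ by an element of $G_M$ shows that
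\begin{equation}\label{eq:equivariant}
f(hx)=\alpha(h)f(x)\qquad(h\in G_M,\ x\in V).
\end{equation}

The group $V$ is the union of the finitely many closed subgroups
\[
V_\gamma=\{x\in V:f(x)=\gamma x\},\qquad\gamma\in\Gamma.
\]
One of them has nonempty interior and is therefore open. Fix such a $\gamma$, and let $h\in G_M$. For $x$ in the open subgroup $V_\gamma\cap h^{-1}V_\gamma$, equation \eqref{eq:equivariant} gives
\[
\gamma hx=f(hx)=\alpha(h)f(x)=\alpha(h)\gamma x.
\]
By Lemma~\ref{lem:faithful} we conclude that $\gamma\,h|_N=\alpha(h)|_N\,\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi3}]
For each $N$, consider the set of $\sigma\in G$ such that $\alpha(h)$ and $\sigma h\sigma^{-1}$ agree on $N$ for all $h\in G_M$. These sets are closed and decrease as $N$ grows. They are nonempty by Lemma~\ref{lem:finite}. By compactness they have a common element $\sigma$, and then $\alpha=c_\sigma$.
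\end{proof}

\section{Counterexamples}\label{sec:counter}
Theorems~\ref{thm:A} and~\ref{thm:B} both fail if the condition on the degree is dropped. Let $M$ and $M'$ be the fixed fields of Sylow $3$-subgroups of inertia groups at $7$ and at $13$. Both have absolute Galois group $\Z_3$. They are not isomorphic, because $M'$ contains $\mu_7$ and $M$ does not. For Theorem~\ref{thm:B}, take the maximal abelian extension of $\Q$ and the trivial homomorphism.

Next we show that even for squarefree degree, the decomposition groups can be too small for the classical method.

\begin{lemma}\label{lem:example}
There is a field $M$ of squarefree degree such that, for every place $v$ of $\Qbar$, the group $D_v\cap G_M$ is a pro-$r$ group for some prime $r$ depending on $v$.
\end{lemma}

\begin{proof}
We construct number fields $\Q=K_0\subset K_1\subset\cdots$ whose relative degrees are distinct primes. Suppose that $K_{n-1}$ is given. For a prime $q\leq n$, let $F_{q,n}$ be the composite of all extensions of $\Q_q$ of degree at most $\max(n,[K_{n-1}:\Q])$. It is a finite Galois extension of $\Q_q$.

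Let $k\subseteq F_{q,n}$ be the completion of $K_{n-1}$ at a place over $q$. The fixed fields of the Sylow subgroups of $\Gal(F_{q,n}/k)$ have degrees over $k$ with greatest common divisor $1$. So every sufficiently large integer is the degree of a $k$-algebra that is a product of such fixed fields. Only finitely many places are involved. We can therefore choose a prime $d_n>[K_{n-1}:\Q]$ and, at each of these places, such an algebra of degree $d_n$. At one further place we choose the unramified extension of degree $d_n$. By weak approximation and Krasner's lemma there is an \'etale $K_{n-1}$-algebra $K_n$ of degree $d_n$ with these completions. It is a field because of the last choice.

Let $M$ be the union of the $K_n$, and let $v$ lie over $q$. Identify $D_v$ with the absolute Galois group of $\Q_q$. For $n\geq q$, the image of $D_v\cap G_{K_n}$ in $\Gal(F_{q,n}/\Q_q)$ has prime power order. The fields $F_{q,n}$ exhaust $\overline{\Q}_q$, so every finite quotient of $D_v\cap G_M$ has prime power order. This proves the lemma.
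\end{proof}

For this field, a tame $p$-group at $q$ that is contained in $G_M$ is an entire decomposition group of $G_M$. Its isomorphism type depends only on $p$ and the $p$-adic valuation of $q-1$. It therefore does not determine $q$. Nevertheless Theorem~\ref{thm:A} applies to $M$.

\section{Characterising conjugations with a single Sylow subgroup}\label{sec:single}
Let $M$ and $\alpha$ be as in Theorem~\ref{thm:B}, and fix $p\in\Sigma(M)$. Let $P$ be an open subgroup of a Sylow $p$-subgroup of $G_M$ that satisfies \eqref{eq:roots}. We no longer know that $\alpha$ is injective, but we can use the ramification of $\omega_q$ at $q$. For number fields this idea is due to Hoshi \cite{hoshi}, see also \cite[\S3]{mao}.

\begin{lemma}\label{lem:ramified}
Let $q\equiv1\bmod2p$ be a prime with $\omega_q\circ\alpha=\omega_q$ on $P$. Then the restriction of $\alpha$ to $P$ respects $q$.
\end{lemma}

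\begin{proof}
Let $T\subseteq P$ be a tame $p$-group at $q$, with standard generators $\tau,\phi$. The group $\langle\tau\rangle$ is a Sylow $p$-subgroup of an inertia group at $q$, so $\omega_q$ maps it onto the Sylow $p$-subgroup of $\F_q^\times$. Hence
\[
\omega_q(\alpha(\tau))=\omega_q(\tau)\neq1.
\]
By \eqref{eq:roots} the group $\alpha(P)$ contains no complex conjugation, so it is torsion-free by the Artin--Schreier theorem. As every proper quotient of $\Z_p$ is finite, $\alpha$ is injective on $\langle\tau\rangle$. By Lemma~\ref{lem:T}(2) it is injective on $T$.

Lemma~\ref{lem:image} now gives a place $v'$ with $\alpha(T)\subseteq D_{v'}$ and $\alpha(\tau)\in I_{v'}$. Thus $\omega_q$ is nontrivial on $I_{v'}$, and by \eqref{eq:omega} the place $v'$ lies over $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:ramified} and~\ref{lem:chebotarev} we have $\alpha\in\Hom_p(G_M,G)$. Theorem~\ref{thm:Phi3} shows that $\alpha=c_\sigma$ for some $\sigma\in G$, and $\sigma$ is unique by Lemma~\ref{lem:Phi1}.
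\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea Publishing, Providence, RI, 2009.

\bibitem{hoshi} Y.~Hoshi, \emph{Homomorphisms of global solvably closed Galois groups compatible with cyclotomic characters}, RIMS Preprint 1955, 2021.

\bibitem{JR} M.~Jarden and J.~Ritter, \emph{Normal automorphisms of absolute Galois groups of $p$-adic fields}, Duke Math. J. \textbf{47} (1980), 47--56.

\bibitem{KS} I.~Karshon and M.~Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

\bibitem{mao} Y.~Mao, \emph{Open homomorphisms between $m$-step solvable Galois groups of number fields}, arXiv:2611.24495.

\bibitem{MST} A.~Minamide, K.~Sawada and S.~Tsujimura, \emph{Families preserving isomorphisms via techniques in anabelian geometry: with an application to a generalized Neukirch--Uchida theorem}, arXiv:2608.01417.

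\bibitem{neukirch} J.~Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent. Math. \textbf{6} (1969), 296--314.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem{OAI} OpenAI, \emph{Open homomorphisms of global solvably closed Galois groups}, preprint, 2026, available at github.com/openai/math.

\bibitem{ozaki} M.~Ozaki, \emph{On the Neukirch--Uchida theorem for number fields of infinite degree} (in Japanese), Proceedings of the Workshop on Number Theory, Waseda University, 2015.

\bibitem{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, arXiv:1909.08829.

\bibitem{smit} H.~Smit, \emph{$L$-series and homomorphisms of number fields}, arXiv preprint, 2019.

\bibitem{uchida} K.~Uchida, \emph{Isomorphisms of Galois groups}, J. Math. Soc. Japan \textbf{28} (1976), 617--620.

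\end{thebibliography}

\end{document}
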